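\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\et}{{\rm et}}
\newcommand{\gen}{{\rm gen}}
\newcommand{\cl}{{\rm cl}}

\title{On the cohomological detection of $0$-cycles on cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voisin proved that a cubic threefold with a cohomological decomposition of the diagonal has a Chow-theoretic one. We extend this from the diagonal to all $0$-cycles. For a smooth complex cubic threefold $X$ and any smooth projective $Y$ with $\CH_0(Y)=\Z$, the vanishing of a $0$-cycle of degree $0$ on $X_{\C(Y)}$ is equivalent to a lifting property of a morphism of Hodge structures. Over any field of characteristic $0$, the group $\CH_0$ of a smooth cubic threefold containing a line injects into \'etale motivic cohomology. The last statement is false for cubics of every dimension $\geq4$.
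\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be smooth connected projective varieties over $\C$. Let $n={\rm dim}\,X$ and $L=\C(Y)$, and fix $x\in X(\C)$. Every element of $\CH_0(X_L)$ is the generic fiber $\Gamma_\gen$ of a correspondence $\Gamma\in\CH^n(Y\times X)$. If $d$ is its degree, then $\Gamma_\gen=d\,x_L$ exactly when
\begin{equation}\label{eqchow}
\Gamma=d\,(Y\times x)+Z\quad{\rm in}\ \CH^n(Y\times X),
\end{equation}
with $Z$ supported on $D\times X$ for some closed subset $D\subsetneqq Y$. We call (\ref{eqchow}) a {\it Chow-theoretic decomposition of $\Gamma$}. A {\it cohomological decomposition of $\Gamma$} is an equality
\begin{equation}\label{eqcoh}
[\Gamma]=d\,[Y\times x]+[Z]\quad{\rm in}\ H^{2n}(Y\times X,\Z),
\end{equation}
with the same condition on the cycle $Z$. For $Y=X$ and $\Gamma=\Delta_X$, these are the two usual decompositions of the diagonal, and (\ref{eqchow}) says that $\CH_0(X)$ is universally trivial. In this case the following is known.

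1) Voisin \cite[Theorem 1.1]{voisin} proved that (\ref{eqcoh}) implies (\ref{eqchow}) for the diagonal of a smooth cubic hypersurface, under a hypothesis on $2$-torsion which holds if $n$ is odd or $n\leq4$. Mboro \cite{mboro} treated cubic threefolds in odd characteristic. Shen \cite{shen} restated the criterion in dimensions $3$ and $4$ in terms of the variety of lines.

2) The implication fails for some rationally connected threefolds, by an example of Ottem \cite{ottem}.

3) Some smooth cubic threefolds have a decomposition of the diagonal \cite{voisin}, and some are even stably rational \cite{TZ}. The very general one has none, by Engel, de Gaay Fortman and Schreieder \cite{EGFS}. This is applied to stable birational types in \cite{voisinfano}.

By 3), a very general cubic threefold carries nonzero $0$-cycles of degree $0$ over suitable fields. The criterion in 1) decides whether such cycles exist. It does not decide whether a given cycle is zero, and its proof depends on the symmetry of the diagonal. Our first result extends it, in dimension $3$, to arbitrary correspondences. It also replaces (\ref{eqcoh}) by a condition in which no cycle $Z$ has to be found.

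\begin{theo}\label{theobetti}
Let $X$ be a smooth complex cubic threefold, let $Y$ be a smooth projective complex variety of any dimension with $\CH_0(Y)=\Z$, and let $\Gamma\in\CH^3(Y\times X)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ has a Chow-theoretic decomposition.
\item[(ii)] $\Gamma$ has a cohomological decomposition.
\item[(iii)] There are a smooth projective variety $T$, possibly disconnected, of pure dimension ${\rm dim}\,Y-1$, a morphism $j:T\rightarrow Y$, and a morphism of Hodge structures $\phi:H^3(X,\Z)\rightarrow H^1(T,\Z)$ of bidegree $(-1,-1)$, such that
$$\Gamma^*=j_*\circ\phi:H^3(X,\Z)\rightarrow H^3(Y,\Z).$$
\end{enumerate}
\end{theo}

The threefold case of Voisin's theorem is the equivalence of (i) and (ii) for $\Gamma=\Delta_X$. We do not use it. Write $A_0\subset\CH_0$ for the subgroup of cycles of degree $0$.

\begin{coro}\label{corofinite}
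Let $X$ and $Y$ be as in Theorem \ref{theobetti}.

(a) For every field $K\supset\C$, the map $\Gamma_*:\CH_0(Y_K)\rightarrow\CH_0(X_K)$ depends only on the class $[\Gamma]\in H^6(Y\times X,\Z)$.

(b) The group $A_0(X_{\C(Y)})$ is finite. It vanishes if $H^3(Y,\Z)=0$.

(c) If $X$ is very general, then $A_0(X_{\C(X)})\cong\Z/2\Z$.
\end{coro}

To remove the hypothesis on $Y$, and more generally to allow any field, we use \'etale motivic (or Lichtenbaum) cohomology. A smooth variety $V$ over a field has cycle class maps
$$\cl:\CH^i(V)\rightarrow H^{2i}_\et(V,\Z(i)).$$
They are injective for $i\leq2$, but not in general for $i\geq3$ (see \cite{kahn}, \cite{kahninj}).

\begin{theo}\label{theoetale}
Let $X$ be a smooth cubic threefold over a field $k$ of characteristic $0$. If $X$ contains a line defined over $k$, then
$$\cl:\CH_0(X)\rightarrow H^6_\et(X,\Z(3))$$
is injective. Without this assumption, its kernel is annihilated by $9$.
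\end{theo}

The first assertion applies to $X_K$ for every smooth complex cubic threefold $X$ and every field $K\supset\C$. It is a three-dimensional counterpart of the work of Bloch \cite{bloch} and Colliot-Th\'el\`ene \cite{ct90}, who embedded $A_0$ of a rational surface in a Galois cohomology group (see Corollary \ref{corogalois}). One would like Theorem \ref{theoetale} to hold for cubics of all dimensions, but dimension $3$ is the exact limit.

\begin{theo}\label{theosharp}
For every $n\geq4$, there are a field $k$ of characteristic $0$ and a smooth cubic hypersurface $X\subset\PP^{n+1}_k$ containing a line, such that $\cl:\CH_0(X)\rightarrow H^{2n}_\et(X,\Z(n))$ is not injective.
\end{theo}

Theorems \ref{theobetti} and \ref{theoetale} both come from the fact that a $0$-cycle on a cubic threefold is determined by the lines passing through it. Let $F$ be the surface of lines of $X$ and let $P$ be the universal line, with projections $p:P\rightarrow F$ and $q:P\rightarrow X$. Put $P^*=p_*q^*$.

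\begin{theo}\label{theolines}
Let $X$ be a smooth cubic threefold over a field $k$ of characteristic $0$. The kernel of $P^*:\CH_0(X)\rightarrow\CH_0(F)$ is annihilated by $9$. It is zero if $X$ contains a line defined over $k$.
\end{theo}

This turns a question on cycles of codimension $3$ into one on cycles of codimension $2$, where the theorems of Merkurjev--Suslin and Bloch--Srinivas are available. The proof takes place in the Grothendieck group of $X$. The union of the six lines through a general point has a singularity of $\delta$-invariant $9$ at that point, and what we use is that $9$ is odd.

\begin{rema}{\rm The cubics of Theorem \ref{theosharp} are defined over non-closed fields. We do not know whether (i) and (ii) of Theorem \ref{theobetti} remain equivalent for all correspondences when $X$ is a complex cubic of dimension $\geq4$. We also do not know whether the line is needed for injectivity in Theorem \ref{theoetale}.}
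\end{rema}

Section \ref{seclines} contains the proof of Theorem \ref{theolines}. We deduce Theorem \ref{theobetti} and Corollary \ref{corofinite} in Section \ref{secbetti}, and Theorem \ref{theoetale} in Section \ref{secetale}. The examples of Theorem \ref{theosharp} are constructed in Section \ref{secsharp}.

\section{Zero-cycles and the surface of lines}\label{seclines}

In this section, $X$ is a smooth cubic threefold over a field $k$ of characteristic $0$, and $h$ is its hyperplane class. Recall that $F$ is a smooth projective surface \cite{CG}. We will use several times the following standard fact \cite[Proposition 2.1]{ACTP}, valid for smooth cubics of any dimension $\geq 2$:
\begin{equation}\label{eqtwo}
2A_0(X)=0\quad\text{if $X$ contains a line defined over $k$.}
\end{equation}

For a smooth variety $V$, let
$$\kappa_V:\CH_0(V)\rightarrow K_0(V)$$
be the homomorphism sending a closed point to the class of its structure sheaf \cite[Example 15.1.5]{fulton}. Define
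$$\Psi=q_*p^*:K_0(F)\rightarrow K_0(X),\qquad c=(1-[\OO_X(-1)])(1-[\OO_X(-2)])\in K_0(X).$$

\begin{prop}\label{propnine}
For every $z\in\CH_0(X)$, we have ${\rm deg}\,P^*z=6\,{\rm deg}\,z$ and
\begin{equation}\label{eqnine}
\Psi(\kappa_F(P^*z))=({\rm deg}\,z)\,c+9\,\kappa_X(z)\quad{\rm in}\ K_0(X).
\end{equation}
\end{prop}

\begin{proof}
The morphism $q$ is a surjective morphism between smooth projective threefolds. It is therefore finite and flat over a dense open set $U\subset X$. By the moving lemma, we may assume that $z$ is a closed point $x\in U$. Let $k'$ be its residue field. Then $x$ is the push-forward of a rational point of $X_{k'}$. All maps in (\ref{eqnine}) commute with push-forward from $k'$ to $k$, and $c_{k'}$ is sent to $[k':k]\,c$. So we may assume that $x$ is rational.

Choose coordinates with $x=(1:0:0:0:0)$. The equation of $X$ is
$$f=x_0^2f_1+x_0f_2+f_3,$$
where $f_i\in k[x_1,\ldots,x_4]$ is homogeneous of degree $i$. The fiber $q^{-1}(x)$ is the scheme
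$$S=\{f_1=f_2=f_3=0\}\subset\PP^3.$$
It is finite, so $f_1,f_2,f_3$ is a regular sequence and $S$ has length $6$. The map $p$ embeds $S$ in $F$, and $P^*x=[S]$. Hence
$$\Psi(\kappa_F(P^*x))=[q_*\OO_{\widetilde C}],\qquad \widetilde C:=p^{-1}(S).$$
There are no higher direct images, because $\widetilde C\subset S\times X$ is finite over $X$.

Let $C\subset\PP^4$ be the cone over $S$ defined by $f_1,f_2,f_3$. As $(f_1,f_2,f_3)=(f_1,f_2,f)$, the curve $C$ is the complete intersection in $X$ of a hyperplane and a quadric. The Koszul resolution gives $[\OO_C]=c$.

The scheme $\widetilde C$ is the inverse image of $S$ under the projection ${\rm Bl}_x\PP^4\rightarrow\PP^3$. Thus $\widetilde C\rightarrow C$ is an isomorphism away from $x$. Over the chart $x_0\neq0$, it corresponds to the ring homomorphism
\begin{equation}\label{eqring}
R:=k[x_1,\ldots,x_4]/(f_1,f_2,f_3)\rightarrow\bigoplus_{r\geq0}H^0(S,\OO_S(r)).
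\end{equation}
This map is injective, since $R$ is Cohen--Macaulay of dimension $1$. The Hilbert series of $R$ is
$$\frac{(1+s)(1+s+s^2)}{1-s}=1+3s+5s^2+6s^3+6s^4+\cdots,$$
while each graded piece on the right of (\ref{eqring}) has dimension $6$. The cokernel thus has length $5+3+1=9$, and it is supported at $x$. We get $[q_*\OO_{\widetilde C}]=c+9[\OO_x]$.
\end{proof}

To use (\ref{eqnine}), we need $\kappa_X$ to be injective. On a threefold, Riemann--Roch only shows that the kernel is annihilated by $2$, which by (\ref{eqtwo}) gives no information here. We will compute the kernel from the group
$$A:=H^1(X,\K_2),$$
where $\K_i$ denotes the Zariski sheaf associated with $K_i$. There are homomorphisms
$$\iota:k^*\rightarrow A,\qquad\nu:A\rightarrow k^*.$$
Here $\iota(\lambda)=h\cdot\lambda$ is represented by the constant function $\lambda$ on a smooth hyperplane section, and $\nu(a)$ is the push-forward to ${\rm Spec}\,k$ of $h^2\cdot a\in H^3(X,\K_4)$. They satisfy $\nu(\iota(\lambda))=\lambda^3$.

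\begin{lemm}\label{lemmodd}
Every element of ${\rm Ker}\,\nu$ has finite odd order.
\end{lemm}

\begin{proof}
We first show that ${\rm Ker}\,\nu$ is torsion, by the argument of Bloch and Srinivas \cite{BS}. By transfer, we may assume for this that $k$ is algebraically closed. For some $N>0$, we then have
$$N\Delta_X=N(X\times x)+(j,{\rm Id}_X)_*Z\quad{\rm in}\ \CH^3(X\times X),$$
where $j:T\rightarrow X$ is a morphism from a smooth projective surface, possibly disconnected, and $Z\in\CH^2(T\times X)$. Let these correspondences act on $a\in A$. The term $X\times x$ acts through $H^1(x,\K_2)=0$. Hence $Na=j_*Z^*a$, where $Z^*a\in H^0(T,\K_1)$ is a locally constant function. As ${\rm Pic}\,X=\Z h$, we get $Na=\iota(\lambda)$ for some $\lambda\in k^*$. If $\nu(a)=1$, then $\lambda^3=1$ and $3Na=0$.

Now let $k$ be arbitrary. Suslin's exact sequence \cite[Corollary 4.4]{suslin} reads
$$0\rightarrow H^0(X,\K_2)/2\rightarrow H^2_\et(X,\mu_2^{\otimes2})\rightarrow A[2]\rightarrow0,$$
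the first map being the Galois symbol. By Merkurjev's theorem \cite{merk2}, $K_2(k)$ maps onto $H^2(k,\mu_2^{\otimes2})$. So $A[2]$ is a quotient of the cokernel of $H^2(k,\mu_2^{\otimes2})\rightarrow H^2_\et(X,\mu_2^{\otimes2})$. Since $H^1_\et(X_{\bar k},\Z/2)=0$, the Hochschild--Serre spectral sequence embeds this cokernel in $H^2_\et(X_{\bar k},\Z/2)=\Z/2$. Thus $A[2]$ has at most two elements. It contains $\iota(-1)$, and $\nu(\iota(-1))=-1\neq1$. Therefore $A[2]\cap{\rm Ker}\,\nu=0$.
\end{proof}

\begin{prop}\label{propkappa}
The map $\kappa_X:\CH_0(X)\rightarrow K_0(X)$ is injective.
\end{prop}

\begin{proof}
Consider the Brown--Gersten--Quillen spectral sequence \cite[\S7]{quillen}
$$E_2^{r,s}=H^r(X,\K_{-s})\Longrightarrow K_{-r-s}(X).$$
The map $\kappa_X$ is the edge map $E_2^{3,-3}\twoheadrightarrow E_\infty^{3,-3}\subset K_0(X)$. The only differentials with target in bidegree $(3,-3)$ are
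$$d_2:E_2^{1,-2}=A\rightarrow\CH_0(X),\qquad d_3:E_3^{0,-1}\rightarrow E_3^{3,-3}.$$
The second one is zero, because $E_2^{0,-1}=k^*$ comes from $K_1(X)$. So ${\rm Ker}\,\kappa_X=d_2(A)$. This group is annihilated by $2$, since $c_3(\kappa_X(z))=2z$ by Riemann--Roch without denominators \cite[\S15.3]{fulton}.

The class $\iota(\lambda)$ comes from $K_1$ of a hyperplane section, so $d_2\circ\iota=0$. For $a\in A$, the element $a'=3a-\iota(\nu(a))$ lies in ${\rm Ker}\,\nu$, and
$$d_2(a')=3d_2(a)=d_2(a).$$
By Lemma \ref{lemmodd}, $d_2(a)$ has odd order. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theolines}]
If $P^*z=0$, Proposition \ref{propnine} gives ${\rm deg}\,z=0$ and $\kappa_X(9z)=0$. Then $9z=0$ by Proposition \ref{propkappa}. If $X$ contains a line, we also have $2z=0$ by (\ref{eqtwo}), so $z=0$.
\end{proof}

\section{Chow-theoretic and cohomological decomposition of correspondences}\label{secbetti}

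We now work over $\C$. Let $Y$ be smooth and projective with $\CH_0(Y)=\Z$, and let $L=\C(Y)$. We use two results of Bloch and Srinivas \cite[Proposition 1 and Theorem 1]{BS}.

1) If $\delta\in Y(L)$ is the generic point and $y\in Y(\C)$, then $\delta-y_L$ is torsion in $\CH_0(Y_L)$.

2) If $\CH_0$ of a smooth projective variety is supported on a surface, then every codimension $2$ cycle on it with trivial integral cohomology class is algebraically equivalent to $0$.

\begin{lemm}\label{lemmconstant}
Let $F$ be a smooth projective surface and let $W\in\CH^2(Y\times F)$ satisfy $[W]=0$ in $H^4(Y\times F,\Z)$. Then $W_\gen=(W_*y)_L$ in $\CH_0(F_L)$ for every $y\in Y(\C)$.
\end{lemm}

\begin{proof}
The group $\CH_0(Y\times F)$ is supported on $y\times F$, so $W$ is algebraically equivalent to $0$. Choose $N>0$ with $N(\delta-y_L)=0$. Cycles algebraically equivalent to $0$ form a divisible group, so $W=NW'$ for some $W'\in\CH^2(Y\times F)$. Then
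$$W_\gen-(W_*y)_L=W_*(\delta-y_L)=W'_*(N(\delta-y_L))=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theobetti}]
Clearly (i) implies (ii). Assume (ii), and let $Z_i$ be the components of the cycle $Z$ in (\ref{eqcoh}). As $Y$ is smooth, there is a prime divisor $D_i\subset Y$ which contains $pr_Y(Z_i)$ and is smooth at the generic point of $pr_Y(Z_i)$. Let $T_i\rightarrow D_i$ be a resolution which is an isomorphism over the smooth locus, and let $j:T=\sqcup_iT_i\rightarrow Y$ be the natural map. Then $Z=(j,{\rm Id}_X)_*\widetilde Z$ for some $\widetilde Z\in\CH^2(T\times X)$. As $Y\times x$ acts trivially on $H^3(X,\Z)$, condition (iii) holds with $\phi=\widetilde Z^*$.

Assume now (iii). Subtracting $d\,(Y\times x)$ from $\Gamma$ does not change its action on $H^3(X,\Z)$, so we may assume $d=0$. We must show that $\Gamma_\gen=0$.

The cohomology of $X$ is torsion free. The K\"unneth formula therefore gives
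$$[\Gamma]=\xi+\sum_{i=1}^3u_i\otimes e_{3-i},\qquad \xi\in H^3(Y,\Z)\otimes H^3(X,\Z),\quad u_i\in H^{2i}(Y,\Z),$$
where $e_0=1$, $e_1=h$, and $e_2$ is the class of a line. We first remove the last three terms. Set
$$\gamma_i=pr_{Y*}(\Gamma\cdot pr_X^*h^i)\in\CH^i(Y),\qquad\Gamma'=3\Gamma-\sum_{i=1}^3pr_Y^*\gamma_i\cdot pr_X^*h^{3-i}.$$
With $m_i=\int_Xe_{3-i}h^i$, we have $[\gamma_i]=m_iu_i$ and $m_ih^{3-i}=3e_{3-i}$. Moreover each $\gamma_i$ has positive codimension. Hence
\begin{equation}\label{eqprime}
[\Gamma']=3\xi,\qquad\Gamma'_\gen=3\Gamma_\gen.
\end{equation}

Poincar\'e duality on $X$ identifies $\xi$ with the map $\Gamma^*$ on $H^3(X,\Z)$. Condition (iii) thus says that $\xi=(j,{\rm Id}_X)_*\eta$ for an integral Hodge class $\eta\in H^1(T,\Z)\otimes H^3(X,\Z)$. We still write $P^*$ for the map $({\rm Id},p)_*({\rm Id},q)^*$, on Chow groups or on cohomology. Then
$$P^*\eta\in H^1(T,\Z)\otimes H^1(F,\Z)\subset H^2(T\times F,\Z)$$
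is an integral Hodge class of degree $2$. By the Lefschetz theorem on $(1,1)$-classes, it is the class of a divisor $E$ on $T\times F$. It follows from (\ref{eqprime}) that
$$W:=P^*\Gamma'-3\,(j,{\rm Id}_F)_*E\in\CH^2(Y\times F)$$
has trivial integral cohomology class.

Take $y\in Y(\C)$ outside $j(T)$. Then $W_*y=P^*(\Gamma'_*y)=0$, because $\Gamma'_*y$ has degree $0$ and $A_0(X)=0$. Lemma \ref{lemmconstant} now gives
$$P^*(3\Gamma_\gen)=W_\gen=0\quad{\rm in}\ \CH_0(F_L).$$
The cubic $X_L$ contains a line. So $3\Gamma_\gen=0$ by Theorem \ref{theolines} and $2\Gamma_\gen=0$ by (\ref{eqtwo}). Hence $\Gamma_\gen=0$, which is (i) by the localization exact sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corofinite}]
(a) Suppose $[\Gamma]=0$. Then $d=0$, and by Theorem \ref{theobetti}, $\Gamma$ is rationally equivalent to a cycle supported on $D\times X$ with $D\subsetneqq Y$. Every $0$-cycle on $Y_K$ can be moved away from $D_K$, so $\Gamma_*=0$.

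(b) Let $\Lambda\subset{\rm Hom}(H^3(X,\Z),H^3(Y,\Z))$ be the finitely generated group formed by the maps $\Gamma^*$. By Theorem \ref{theobetti}, the surjection
$$\CH^3(Y\times X)\rightarrow A_0(X_L),\qquad\Gamma\mapsto\Gamma_\gen-d\,x_L,$$
induces an isomorphism
$$\Lambda/\Lambda'\cong A_0(X_L),$$
where $\Lambda'\subset\Lambda$ consists of the maps which factor as in (iii). This group is annihilated by $2$, so it is finite. It is zero if $H^3(Y,\Z)=0$.

(c) For very general $X$, the only endomorphisms of the Hodge structure $H^3(X,\Z)$ are the multiples of the identity \cite[Lemma 5.1]{voisin}. So $\Lambda=\Z$ and the group has order at most $2$. It is nonzero because $X$ has no decomposition of the diagonal \cite{EGFS}.
\end{proof}

\section{Cubic threefolds over arbitrary fields}\label{secetale}

We need the following standard properties of \'etale motivic cohomology of smooth varieties over a field $k$ of characteristic $0$ (see \cite{MVW}, \cite{kahn}).

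1) The map $\cl$ commutes with pull-backs and products, and $H^1_\et(k,\Z(1))=k^*$.

2) On the \'etale site, $\Z/m(i)\cong\mu_m^{\otimes i}$. With rational coefficients, \'etale and Zariski motivic cohomology agree.

3) Let $p:P\rightarrow V$ be the projectivization of a vector bundle of rank $2$, and let $\zeta$ be a divisor class of degree $1$ on the fibers. For $i\geq1$, the map $(\alpha,\alpha')\mapsto p^*\alpha+\zeta\cdot p^*\alpha'$ is an isomorphism
$$H^r_\et(V,\Z(i))\oplus H^{r-2}_\et(V,\Z(i-1))\cong H^r_\et(P,\Z(i)).$$
This follows from 2) and the projective bundle formulas with rational and with finite coefficients.

4) The map $\cl:\CH^2(V)\rightarrow H^4_\et(V,\Z(2))$ is injective \cite[Proposition 2.9]{kahn}. This is a consequence of the Merkurjev--Suslin theorem.

\begin{proof}[Proof of Theorem \ref{theoetale}]
Let $z\in\CH_0(X)$ and $\zeta=q^*h$. As $\CH^3(F)=0$, the projective bundle formula for Chow groups gives $q^*z=\zeta\cdot p^*(P^*z)$. If $\cl(z)=0$, then $\zeta\cdot p^*\cl(P^*z)=0$. Hence $\cl(P^*z)=0$ by 3), and $P^*z=0$ by 4). We conclude by Theorem \ref{theolines}.
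\end{proof}

We next locate the classes of $2$-torsion cycles in Galois cohomology. Let $X$ be a smooth cubic of any dimension $n\geq3$ over $k$, with structure morphism $\pi$. Let $M$ be the Galois module $H^n_\et(X_{\bar k},\Z/2)$, taken modulo $h^{n/2}$ if $n$ is even. Since $X$ has odd degree, the Lefschetz hyperplane theorem shows that the morphism
$$\bigoplus_{i=0}^n\Z/2[-2i]\rightarrow R\pi_*\Z/2$$
given by the powers of $h$ has cone $M[-n]$. We obtain an exact sequence
\begin{equation}\label{eqgalois}
\bigoplus_{i=0}^{n-1}h^i\cdot H^{2n-1-2i}(k,\Z/2)\rightarrow H^{2n-1}_\et(X,\Z/2)\rightarrow H^{n-1}(k,M).
\end{equation}
By 2), there is also a surjective Bockstein map
\begin{equation}\label{eqbock}
\beta:H^{2n-1}_\et(X,\Z/2)\rightarrow H^{2n}_\et(X,\Z(n))[2].
\end{equation}
It vanishes on $h^{n-1}\cdot H^1(k,\Z/2)$, because these classes lift to $h^{n-1}\cdot H^1_\et(k,\Z(1))$.

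\begin{coro}\label{corogalois}
Let $X$ be a smooth cubic threefold over $k$ containing a line. Then $A_0(X)$ is isomorphic to a subquotient of $H^2(k,H^3_\et(X_{\bar k},\Z/2))$.
\end{coro}

\begin{proof}
Let $B$ be the image of the first map in (\ref{eqgalois}). Then $H^6_\et(X,\Z(3))[2]/\beta(B)$ is a subquotient of $H^2(k,M)$. By (\ref{eqtwo}) and Theorem \ref{theoetale}, it suffices to show that $\cl(A_0(X))\cap\beta(B)=0$. An element of $\beta(B)$ has the form $\alpha+h\cdot\alpha'$, with $\alpha\in H^6_\et(k,\Z(3))$ and $\alpha'\in H^4_\et(k,\Z(2))$. If it is the class of a $0$-cycle, its restriction to a line $\ell\subset X$ vanishes, since $\CH^3(\ell)=0$. Property 3) for $\ell\rightarrow{\rm Spec}\,k$ then gives $\alpha=\alpha'=0$.
\end{proof}

\section{Cubic hypersurfaces of higher dimension}\label{secsharp}

We finally prove Theorem \ref{theosharp}. The dimension enters only through the following lemma.

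\begin{lemm}\label{lemmcd}
Let $X$ be a smooth cubic of dimension $n\geq4$ over a field $k$ of characteristic $0$ and cohomological dimension $\leq2$. Then $H^{2n}_\et(X,\Z(n))$ has no $2$-torsion.
\end{lemm}

\begin{proof}
In (\ref{eqgalois}), the last group vanishes because $n-1\geq3$, and so do the summands with $i<n-1$. Thus $H^{2n-1}_\et(X,\Z/2)=h^{n-1}\cdot H^1(k,\Z/2)$, and the surjection (\ref{eqbock}) is zero.
\end{proof}

It remains to find such a cubic with a line and with $A_0(X)\neq0$. We specialize to two components whose intersection has no point of odd degree. This device is due to Totaro \cite{totaro} and to Chatzistamatiou and Levine \cite{CL}. For its use on cubics, see also Colliot-Th\'el\`ene \cite{ctcubic}.

By a theorem of Merkurjev \cite{merku} (see also \cite[II.4.5]{serre}), for every $n$ there is a field $k_0$ of characteristic $0$ and cohomological dimension $2$ which carries an anisotropic quadratic form $Q(x_1,\ldots,x_{n+1})$. After scaling, we may assume that $Q$ represents $1$. Let
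$$k=\bigcup_{e\geq1}k_0((t^{1/e})).$$
This field has the same absolute Galois group as $k_0$, so it has cohomological dimension $2$.

Choose a line $\ell\subset\PP^n_{k_0}$. The form $Q$ is nondegenerate on $\ell$, so $\ell$ meets the quadric $\{Q=0\}$ transversally. The cubics containing $\ell$ therefore cut out on this quadric a linear system whose base scheme consists of two reduced geometric points. By Bertini's theorem, there is a cubic form $G(x_1,\ldots,x_{n+1})$ over $k_0$, vanishing on $\ell$, such that $\{Q=G=0\}$ is a smooth complete intersection. Define $X\subset\PP^{n+1}_k$ by
\begin{equation}\label{eqexample}
x_0Q+G=t^2x_0^3.
\end{equation}

\begin{prop}\label{propexample}
The cubic $X$ is smooth, contains a line, and satisfies $A_0(X)\neq0$.
\end{prop}

\begin{proof}
A singular point of $X$ with $x_0=0$ would satisfy $Q=G=0$ and $dG=0$, which the choice of $G$ excludes. There is no singular point with $x_0=1$, because the critical values of the polynomial $Q+G$ are algebraic over $k_0$ and $t^2$ is not. So $X$ is smooth. It contains $\ell\subset\{x_0=0\}$.

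Let $b\in\ell(k_0)$. As $Q$ represents $1$, Hensel's lemma gives $v\in k_0[[t]]^{n+1}$ with $Q(v)+tG(v)=1$. Then $a=(1:tv_1:\ldots:tv_{n+1})$ is a point of $X$. We show that $a-b\neq0$ in $\CH_0(X)$.

Equation (\ref{eqexample}) defines a flat projective scheme over $k_0[[t]]$. Let $\mathcal V$ be its blow-up at the point $o=(1:0:\ldots:0)$ of the special fiber. The special fiber $V$ of $\mathcal V$ is the union of the exceptional divisor
$$V_1=\{Q(y)=w^2\}\subset\PP^{n+1}_{k_0}$$
and the proper transform $V_2$ of $\{x_0Q+G=0\}$. Their intersection is the quadric $\{Q(y)=w=0\}$. It has no rational point, so by Springer's theorem all its closed points have even degree.

For a $0$-cycle $z=\sum_xn_x\,x$ on $V$, put
$$\epsilon(z)=\sum_{x\in V_1}n_x\,[k_0(x):k_0]\in\Z/2\Z.$$
Let $g$ be a nonzero rational function on an integral curve $C\subset V$. If $C\subset V_1$, then $\epsilon({\rm div}\,g)=0$ because ${\rm div}\,g$ has degree $0$. Otherwise $C\subset V_2$, and $\epsilon({\rm div}\,g)=0$ because all points of $C\cap V_1$ have even degree. So $\epsilon$ is defined on $\CH_0(V)$.

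Suppose $a-b=0$ in $\CH_0(X)$. This relation then holds over $K=k_0((t^{1/e}))$ for some $e$. The base change of $\mathcal V$ to $k_0[[t^{1/e}]]$ is flat and projective, with the same special fiber $V$. It provides a specialization map ${\rm sp}:\CH_0(\mathcal V_K)\rightarrow\CH_0(V)$, which sends a rational point to its reduction \cite[\S20.3]{fulton}. In the original model, $a$ reduces to $o$ and $b$ does not. Hence ${\rm sp}(a)$ is a rational point of $V_1$ and ${\rm sp}(b)$ lies outside $V_1$. Thus $\epsilon({\rm sp}(a-b))=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theosharp}]
For the cubic (\ref{eqexample}), the group $A_0(X)$ is nonzero by Proposition \ref{propexample} and is annihilated by $2$ by (\ref{eqtwo}). When $n\geq4$, Lemma \ref{lemmcd} shows that it lies in the kernel of $\cl$.
\end{proof}

\end{document}
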